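\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mk}{m_{\mathrm{knee}}}

\begin{document}

\title{Sharp asymptotics and a discontinuous transition for Cross--Newell zippers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ercolani and Venkataramani showed that the minimal energy per period of a
Cross--Newell zipper stays between two positive constants as the tilt $\ep$ of
the stripes tends to zero. We prove that this energy equals
$E_*-2\pi\ep+\kappa\ep^3+o(\ep^3)$, where $E_*$ is the least energy of an
isolated disclination pair and $\kappa$ is an explicit integral. We also identify
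the limits of the minimizers, and prove that disclinations appear by a
discontinuous transition as the angle is varied.
\end{abstract}

\maketitle

\section{Introduction}

When two families of convection rolls meet along a line, they may join smoothly,
or they may be stitched together by a row of point defects. This paper concerns
the energy of the second arrangement, and the way in which it takes over from the
first.

Far from threshold, a roll pattern is described by a phase $\theta$ whose level
curves are the rolls. The theory of Cross and Newell \cite{CN}, regularized as in
\cite{EINP}, assigns to it the energy
$$
\iint\left\{(\Delta\theta)^2+(1-|\nabla\theta|^2)^2\right\}dx\,dy,
$$
which is also the functional of Aviles and Giga \cite{AG}. For single-valued
phases the best junction is a one-dimensional profile, the \emph{knee}. Its
optimality is due to Jin and Kohn \cite{JK}, and its uniqueness to Ignat and
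Monteil \cite{IM}. Rolls carry no orientation, however, and it was argued in
\cite{EINP2} that two-valued phases must be admitted. The junction can then be a
\emph{zipper}, a periodic row of convex--concave disclination pairs. Such grain
boundaries have been studied numerically for the Swift--Hohenberg equation in
\cite{EINP2,LS,EKL}.

Ercolani and Venkataramani \cite{EV} formulated a variational problem for
symmetric zippers. They proved that, when the rolls are nearly parallel to the
junction, both the energy per period and the distance between the two
disclinations of a pair are bounded above and below by positive constants. Their
computations also indicated that the change from knee to zipper is
discontinuous. We know of no later improvement of these bounds, and of no proof
of the discontinuity.

Here we replace the two bounds on the energy by an asymptotic expansion through
third order, describe the minimizers, and prove the discontinuity. The main
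step is to show that, away from the defects, a minimizer follows an explicit
solution of Burgers' equation. For one defect this solution is the smectic
dislocation profile of Brener and Marchenko \cite{BM}. Its superposition by the
Hopf--Cole transform is due to Santangelo and Kamien \cite{SK}, and is a
parabolic counterpart of the self-dual ansatz of \cite{EINP,EV}. We also use the
calibration of \cite{JK}, and the modified K\'arm\'an--Howarth--Monin identity of
Goldman, Josien and Otto \cite{GJO}, which Novack and Yan \cite{NY} have applied
to smectics.

\section{Setup}\label{sec:setup}

Given $\alpha\in(0,\pi/2)$, put $\ep=\cos\alpha$, $s=\sin\alpha$, $\ell=\pi/\ep$,
$\T=\R/\ell\mathbb Z$ and $\mc S^\ep=\T\times(0,\infty)$. For a phase $\theta$ we
always write
\begin{gather*}
\theta=\ep x+sy+\phi=y+u,\qquad (p,q)=\nabla\theta,\\
W=1-p^2-q^2,\qquad e=|D^2\theta|^2+W^2 .
\end{gather*}
The zipper problem is to minimize
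$$
\mc F^\ep[\theta]=\iint_{\mc S^\ep}\left\{(\Delta\theta)^2+W^2\right\}dx\,dy
$$
over $a\in[0,1)$ and over $\theta$ such that, with $L=(1-a)\ell$,
\begin{equation}\label{eq:bc}
\begin{gathered}
\theta_y(x,0)=0\ \text{ for }0<x<L,\qquad \theta(x,0)=\pi\ \text{ for }L\le x\le\ell,\\
\phi\text{ is $\ell$-periodic in }x,\qquad \nabla\phi\in H^1(\mc S^\ep).
\end{gathered}
\end{equation}
The pattern in the lower half-plane is obtained by reflection, and the
disclinations sit at $x=0$ and $x=L$. This is the problem of \cite{EV},
translated by $a\ell$. There it is also required that $\phi-\delta\in H^2$ for
some constant $\delta$, the asymptotic phase shift. Lemma~\ref{lem:exist} shows
that minimizers exist and have this property. We denote the minimum by $m(\ep)$,
and the data of any minimizer by $\theta^\ep,a^\ep,L^\ep,\delta^\ep$. The knee is
$\theta=\ep x+\log\cosh(sy)$, with $a=0$. Its energy is
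$\mk(\ep)=\frac43\ell s^3$.

The limiting problem has a single disclination pair. Let $\mc A$ consist of the
phases on $\R^2_+=\R\times(0,\infty)$ with $u\in L^\infty$ and $u_y,D^2u\in L^2$
such that, for some $L>0$,
$$
\theta(x,0)=0\ \ (x\le0),\qquad \theta_y(x,0)=0\ \ (0<x<L),\qquad
\theta(x,0)=\pi\ \ (x\ge L).
$$
Set $E_*=\inf_{\mc A}\iint_{\R^2_+}e$.

To describe the far field, let $G(t)=(2\pi)^{-1/2}\int_t^\infty e^{-\xi^2/2}d\xi$ and
\begin{align*}
U^\infty&=-\log\Big[e^{-\pi}+(1-e^{-\pi})\,G\big(x/\sqrt y\big)\Big],\\
U^\ell&=-\log\Big[(1-e^{-\pi})\sum_{n\in\mathbb Z}e^{-n\pi}\,
G\big((x-n\ell)/\sqrt y\big)\Big],\qquad
\Phi=U^\ell-\ep x+\tfrac12\ep^2y .
\end{align*}
With $U^1$ denoting $U^\ell$ for $\ell=1$, define
\begin{equation}\label{eq:kappa}
\kappa_0=4\int_0^\infty\left[\int_0^1(U^1_{xy})^2dx-\int_\R(U^\infty_{xy})^2dx\right]dy .
\end{equation}
This integral converges, as we check in section~\ref{sec:upper}. Throughout,
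$\gamma=1/100$ and $\eta=1/500$. These two exponents have not been optimized.

\begin{theorem}\label{thm:energy} {\em Expansion of the energy}

The infimum $E_*$ is positive and attained, and as $\ep\to0$,
$$
m(\ep)=E_*-2\pi\ep+\Big(\frac\pi2+\frac{\kappa_0}{\pi^3}\Big)\ep^3+O(\ep^{3+\eta}).
$$
\end{theorem}

The proof is completed in section~\ref{sec:period}. The corresponding statement
in \cite{EV} is $E_1\le m(\ep)\le E_0$. Note that, to this order, the core of the
defect affects only the constant term.

\begin{theorem}\label{thm:min} {\em Limits of minimizers}

\noindent{\rm(i)} Every sequence $\ep\to0$ has a subsequence along which
$\theta^\ep$ converges, strongly in $H^2$ on bounded sets, to a minimizer in
$\mc A$, and $\pi(1-a^\ep)/\ep$ converges to its length $L$. The energy
densities, restricted to $|x|<\ell/2$, converge in $L^1(\R^2_+)$.

\noindent{\rm(ii)} For small $\ep$, all $x$ and all $y\ge1$,
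$$
|\theta^\ep-\ep x-sy-\Phi|\le C(y^{-\gamma}+\ep^{2\gamma}).
$$
In particular $\delta^\ep\to\log\big(\pi/(1-e^{-\pi})\big)$.
\end{theorem}

This is proved in section~\ref{sec:lower}. In the coordinates of \cite{EV} the
phase shift is $\delta^\ep-\pi a^\ep$, and its limit is $\log(\pi/(e^\pi-1))$.

\begin{theorem}\label{thm:trans} {\em Discontinuous transition}

\noindent{\rm(i)} For $\alpha\le\pi/6$, that is $\ep\ge\sqrt3/2$, the knee is the
only minimizer.

\noindent{\rm(ii)} There is $a_0>0$ such that, for all $\ep\in(0,1)$, every
minimizer other than the knee has $a\ge a_0$.

\noindent{\rm(iii)} The set $\mc K=\{\ep:m(\ep)=\mk(\ep)\}$ is closed in $(0,1)$
and has a least element $\ep_*\in(0,\sqrt3/2)$. At $\ep_*$, and at any other
boundary point of $\mc K$ in $(0,1)$, the knee and a zipper with $a\ge a_0$ are
both minimizers.
\end{theorem}

This is proved in section~\ref{sec:trans}.

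\begin{remark}
Two uniqueness questions remain open. We do not prove that the minimizer in
$\mc A$ is unique, which is why Theorem~\ref{thm:min}(i) involves subsequences.
Nor do we prove that $\mc K=[\ep_*,1)$, as the computations in \cite{EV} suggest.
\end{remark}

\subsection{Notation and energy identities}
We write $\|\cdot\|$ for the $L^2$ norm in $x$ at a fixed height, and
$\|\cdot\|_{>Y}$ for the norm of $L^2(\T\times(Y,\infty))$. Other norms are in $x$
alone unless a domain is shown. The constants $c,C$, and those implied by
$\lesssim$, do not depend on $\ep$, on the height, or on the minimizer. We use
without comment the inequalities on $\T$
$$
2\ep\|f'\|\le\|f''\|,\qquad \|f'\|_{L^4}^2\le3\|f\|_\infty\|f''\|,\qquad
\|f\|_\infty^2\le\ell^{-1}\|f\|^2+2\|f\|\|f'\| .
$$
The term with $\ell^{-1}$ is not needed if $f$ has mean zero.

\begin{lemma}\label{lem:null}
If $\theta$ satisfies \eqref{eq:bc}, and $g=q$ or $g=\max(q,-1)$, then
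$\iint(p_xg_y-p_yg_x)=0$. In particular $\mc F^\ep[\theta]=\iint e$.
\end{lemma}

\begin{proof}
The integral is minus the $H^{-1/2}$--$H^{1/2}$ pairing of $\partial_xp(\cdot,0)$
with $g(\cdot,0)$. So it can be computed from any $H^1$ extension $(f_1,f_2)$ of
these traces. The traces satisfy $pg=0$. Composing an extension with a Lipschitz
retraction of $\R^2$ onto the union of the coordinate axes, we may assume
$f_1f_2=0$. Then the Jacobian vanishes almost everywhere. Finally,
$(\Delta\theta)^2=|D^2\theta|^2+2\det D^2\theta$.
\end{proof}

We use the calibration of \cite{JK} in the form of an identity. Put
$$
r=q_y-p_x-W,\qquad j(p,q)=\tfrac13(1-q)^2(2+q)+qp^2,
$$
and
\begin{gather*}
d(y)=\int_\T e\,dx,\qquad J(y)=\int_\T j(p,q)\,dx,\\
E(Y)=\int_Y^\infty d(y)\,dy,\qquad T(Y)=\|r\|_{>Y}^2+4\|q_x\|_{>Y}^2 .
\end{gather*}
Since $j_q=-W$, $j_p=2pq$ and $\int2pqq_x=\int Wp_x$, we have
\begin{equation}\label{eq:J}
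J'=-\int_\T W(q_y-p_x)\,dx,\qquad J_\infty:=J(\infty)=\tfrac23\ell(1-s^3)\in[0,\pi\ep].
\end{equation}
Moreover,
\begin{equation}\label{eq:point}
e=r^2+4q_x^2+2W(q_y-p_x)+2\det D^2\theta ,
\end{equation}
and $\int\det D^2\theta\,dx=\frac{d}{dy}\int u_yp_x\,dx$. Hence, for a phase that
is smooth in $y\ge Y$ and has $\nabla\phi\in H^1$ there,
\begin{equation}\label{eq:ET}
\begin{gathered}
E(Y)+2J_\infty=T(Y)+B(Y),\\
B(Y)=2\int_{y=Y}\big(p^2+u_yp^2+u_y^2+\tfrac13u_y^3-u_yp_x\big)\,dx .
\end{gathered}
\end{equation}
The term $B(Y)$ depends only on the Cauchy data $(\phi,\phi_y)$ at height $Y$.

\begin{lemma}\label{lem:exist}
Let $\ep_n\to\ep\in(0,1)$, and let $(\theta_n,a_n)$ be admissible for $\ep_n$ with
bounded energy. A subsequence converges, weakly in $H^2$ on bounded sets, to a
pair $(\theta,a)$ such that $\theta$ or $\pi-\theta(L-x,y)$ is admissible for
$\ep$. Minimizers exist, $m$ is continuous, and every minimizer has
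$\phi-\delta\in H^2(\mc S^\ep)$ for some $\delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:null} and $\theta_n(0,0)=0$ there is a weak limit, with
$\iint e\le\liminf\mc F^{\ep_n}[\theta_n]$. The convergence is locally uniform, so
$\theta(L,0)=\pi$ and $L>0$. The conditions at $y=0$ and the periodicity pass to
the limit. Let $\bar q(y)$ be the mean of $q$. By Poincar\'e's inequality,
$p-\ep$ and $q-\bar q$ lie in $H^1(\mc S^\ep)$. Averaging $W$ in $x$ then gives
$s^2-\bar q^2\in L^2$. As $\bar q'\in L^2$, either $\bar q-s$ or $\bar q+s$ is in
$L^2$. The stated reflection exchanges these cases and preserves everything
else. This proves compactness, existence, and the lower semicontinuity of $m$.
Upper semicontinuity follows by using $\theta(\ep'x/\ep,s'y/s)$ as a test
function for $\ep'$.

Let $\theta$ be a minimizer and $\Sigma=\T\times(Y,Y+1)$. For large $Y$ the norm
$\|\nabla\phi\|_{H^1(\Sigma)}$ is small. So
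$2s\phi_y=-W-2\ep\phi_x-|\nabla\phi|^2$ and Poincar\'e's inequality give
$\|\nabla\phi\|^2_{H^1(\Sigma)}\le C_\ep\iint_\Sigma e$. Interpolating in $\Sigma$
between $\phi$ and its mean over $\Sigma$ yields a competitor, whence
$E(Y)\le C_\ep(E(Y)-E(Y+1))$. Thus $\|\nabla\phi\|_{H^1(\Sigma)}$ decays
exponentially, and $\phi-\delta\in H^2$.
\end{proof}

\section{Upper bound}\label{sec:upper}

In sections \ref{sec:upper}--\ref{sec:period}, $\ep$ is small. Our test
functions keep a given phase up to some height, and continue it by a solution of
Burgers' equation.

\subsection{The explicit profile}
Define
$$
\mc H\phi=2\phi_y+2\ep\phi_x+\phi_x^2-\phi_{xx},\qquad
\mc P=2\partial_y+2\ep\partial_x-\partial_x^2 .
$$
Direct calculation gives
\begin{equation}\label{eq:HC}
\mc Pe^{-\phi}=-e^{-\phi}\,\mc H\phi,\qquad
r=\mc H\phi+\phi_{yy}+\phi_y^2-2(1-s)\phi_y .
\end{equation}
The function $V_0=e^{-\Phi}$ is the periodic solution of $\mc PV_0=0$ with
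$V_0(x,0)=e^{\ep x-\pi}$ on $(0,\ell)$. These data lie in $[e^{-\pi},1]$ and have
variation at most $2$. Therefore $\|\partial_x^kV_0\|_\infty\lesssim y^{-k/2}$ and
$\|\partial_x^kV_0\|_{L^1}\lesssim y^{(1-k)/2}$ for $k\ge1$. Using the equation and
Poincar\'e's inequality, we obtain for $F=V_0$ and for $F=\Phi$
\begin{equation}\label{eq:Phi}
\|\partial_x^k\partial_y^nF\|_\infty\lesssim y^{-k/2-n},\qquad
\|\partial_x^k\partial_y^nF\|\lesssim y^{1/4-k/2-n}\qquad(k+n\ge1).
\end{equation}

The functions $e^{-U^\ell}$ and $e^{-U^\infty}$ solve $2v_y=v_{xx}$, and their
data agree on $(-\ell,\ell)$. By the Gaussian decay of the kernel, for $y\le\ell^2$
\begin{equation}\label{eq:tail}
\begin{aligned}
|\partial_x^k\partial_y^n(U^\ell-U^\infty)|&\lesssim\ell^{-k-2n}e^{-c\ell^2/y}
&&(|x|\le\ell/2),\\
|\partial_x^k\partial_y^n(U^\infty-\pi1_{x>0})|&\lesssim\ell^{-k-2n}e^{-cx^2/y}
&&(|x|\ge\ell/40).
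\end{aligned}
\end{equation}
We also have $U^\ell(x,y)=U^1(x/\ell,y/\ell^2)$, and $U^\infty$ is invariant under
this scaling. Hence the bracket in \eqref{eq:kappa} is $O(e^{-c/y})$ near $0$ and
$O(y^{-5/2})$ at infinity, and
\begin{equation}\label{eq:tau}
\tau(\ell,Y):=4\|\Phi_{xy}\|_{>Y}^2
=4\int_Y^\infty\!\!\int_\R(U^\infty_{xy})^2+\kappa_0\ell^{-3}+O(e^{-c\ell^2/Y})
\qquad(Y\le\ell^2).
\end{equation}

\subsection{Extension of Cauchy data}
For smooth $f,g$ on $\T$, let $\mc T(f,g)$ be the infimum of $T(Y)$ over smooth
$\phi$ on $\T\times[Y,\infty)$ with $\nabla\phi\in H^1$ and Cauchy data $(f,g)$.
Put
$$
N_Y(f,g)=Y^{-1}\|f\|+\|f''\|_{H^2}+\|g\|_{H^2},\qquad \rho=Y^{-3/4-\gamma/2}.
$$

\begin{lemma}\label{lem:ext}
Let $h=2g+2\ep f'+f'^2-f''$.

\noindent{\rm(a)} If $\|f'\|_{H^2}+\|h\|_{H^2}\le M$, then
$$
\mc T(f,g)\le C_M\big(\|h\|_{H^2}^2+\|f''\|_{H^1}^2+\|f'\|_\infty^2\|f'\|^2\big).
$$

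\noindent{\rm(b)} If $1\le Y\le\ell^2$ and
$N_Y\big(f-\Phi(\cdot,Y),\,g-\Phi_y(\cdot,Y)\big)\le M\rho$, then
$$
\mc T(f,g)\le\tau(\ell,Y)+C_MY^{-3/4}\rho .
$$
\end{lemma}

\begin{proof}
Constants may depend on $M$. Using \eqref{eq:HC}, solve $\mc H\Psi=0$ for $y>Y$
with $\Psi(\cdot,Y)=f$. Put
$$
P=\Psi_x,\qquad A=\ep+\|f'\|_\infty,\qquad b=\|f'\|,\qquad I_k=\|\partial_x^kP\|_{>Y}^2 .
$$
The maximum principle gives $|P|\le A$, and
$$
\frac d{dy}\|\partial_x^kP\|^2+\|\partial_x^{k+1}P\|^2
=\int\partial_x^k(P^2)\,\partial_x^{k+1}P .
$$
The right side vanishes for $k=0$. For $k=1,2$ we have
$\|\partial_x^k(P^2)\|\lesssim A\|\partial_x^kP\|$. Thus $\|P\|\le b$ and
$$
I_1\le b^2,\qquad I_2\lesssim\|f''\|^2+A^2I_1,\qquad I_3\lesssim\|f'''\|^2+A^2I_2 .
$$
From $2\Psi_y=P_x-2\ep P-P^2$ and $\int P^6\lesssim b^4\|P_x\|^2$ we get
\begin{align*}
\|\Psi_{xy}\|_{>Y}^2&\lesssim I_2+A^2I_1,&
\|\Psi_{yy}\|_{>Y}^2&\lesssim I_3+A^2I_2+A^4I_1,\\
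\ep^4\|\Psi_y\|_{>Y}^2&\lesssim A^4I_1,&
\|\Psi_y^2\|_{>Y}^2&\lesssim A^2I_2+A^4I_1+A^2b^4I_1 .
\end{align*}
Fix a smooth $\chi$ with $\chi(0)=0$, $\chi'(0)=1$ and $\chi=0$ on $[1,\infty)$.
Then $\Psi+\frac12\chi(y-Y)h(x)$ has Cauchy data $(f,g)$. Under the hypothesis of
(a), $\nabla\Psi$ is bounded in $L^2(\T\times(Y,Y+1))$, so the added term changes
$r$ and $q_x$ by $O(\|h\|_{H^2})$ in $L^2$. By \eqref{eq:HC},
\begin{equation}\label{eq:ext}
\mc T(f,g)^{1/2}\le2\|\Psi_{xy}\|_{>Y}
+C\big(\|h\|_{H^2}+\|f'''\|+A\|f''\|+A^2b+Ab^3\big).
\end{equation}
Since $\ep b\le\|f''\|$, this proves (a).

For (b), let $z=f-\Phi(\cdot,Y)$. Interpolation gives
$$
\|z'\|\lesssim Y^{1/2}\rho,\qquad\|z\|_\infty\lesssim Y^{3/4}\rho\le1,\qquad
\|z'\|_\infty\lesssim Y^{1/4}\rho .
$$
With \eqref{eq:Phi}, this yields $A\lesssim Y^{-1/2}$, $b\lesssim Y^{-1/4}$,
$\|f''\|\lesssim Y^{-3/4}$ and $\|f'''\|\lesssim\rho$. As $\mc H\Phi=0$, we have
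$h=2(g-\Phi_y)+(2\ep+f'+\Phi_x)z'-z''$, so $\|h\|_{H^2}\lesssim\rho$. Thus
\eqref{eq:ext} applies, and its last term is $O(\rho)$.

Next, $V=e^{-\Psi}$ lies between two positive constants. The difference $w=V-V_0$
solves $\mc Pw=0$, with $\|\partial_x^kw(\cdot,Y)\|\lesssim Y^{1-k/2}\rho$ for
$k\le2$. The maximum principle and the energy identity give
$$
|w|\lesssim Y^{3/4}\rho,\quad|w_x|\lesssim Y^{1/4}\rho,\quad
\|w_y\|_{>Y}\lesssim Y^{1/2}\rho,\quad\|w_{xy}\|_{>Y}\lesssim\rho .
$$
By \eqref{eq:Phi}, $V_0$ satisfies the same four bounds with $Y^{-3/4}$ in place of
$\rho$. Inserting them in $\Psi_{xy}=-V_{xy}/V+V_xV_y/V^2$ gives
$\|\Psi_{xy}-\Phi_{xy}\|_{>Y}\lesssim\rho$. So $\mc T^{1/2}\le\tau^{1/2}+C\rho$,
and (b) follows because $\tau\lesssim Y^{-3/2}$.
\end{proof}

\subsection{Periodizing an isolated pair}

\begin{lemma}\label{lem:limsup}
$\limsup_{\ep\to0}m(\ep)\le E_*<\infty$.
\end{lemma}

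\begin{proof}
Let $S$ be smooth, with $S=0$ on $(-\infty,0]$ and $S=\pi$ on $[1,\infty)$. The
function $u=S(x(1+y^2)^{-1/4})-y\zeta_0(x,y)$, where $\zeta_0\in C_c^\infty$ equals
$1$ on $[0,1]\times\{0\}$, shows that $\mc A$ is not empty. Every element of $\mc A$
has $\nabla u\in L^4$, and hence finite energy.

Take any element of $\mc A$. Mollification at unit scale by a radial kernel
changes $u$ by $O(\|D^2u\|_{L^2(y>R-1)})$ in $H^2(\{y>R\})$. So, at an arbitrarily
small cost in energy, we may assume that for large $y$ the function $u$ is smooth
and $D^ku\in L^2$ for all $k\ge2$. There are then heights $Y\to\infty$ at which
$Y(\|u_y\|_{H^2}^2+\|u_{xx}\|_{H^2}^2)\to0$. The function
$z=u(\cdot,Y)-S(\cdot/Y)$ has $\|z\|^2=O(Y)$, because $u_y\in L^2$. Hence
$\|z'\|^2\le\|z\|\|z''\|\to0$, and along these heights
\begin{equation}\label{eq:smalldata}
\|u_x\|_{H^3}+\|u_y\|_{H^2}\to0 .
\end{equation}

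Fix such a $Y$, and a cutoff $\zeta\in C_c^\infty(-\frac14,\frac14)$ equal to $1$
near $0$. For $|x|\le\ell/2$ and $y\le Y$ replace $u$ by
$S+\zeta(x/\ell)(u-S)$, and extend by $u(x+\ell,y)=u(x,y)+\pi$. Since
$u-S\in H^2(\R\times(0,Y))$, the energy below $Y$ converges, as $\ep\to0$, to the
original energy below $Y$. The Cauchy data of $\phi$ satisfy $f'=u_x-\ep$ and
$g=u_y+1-s$, and the added constants have norm $O(\ep^{1/2})$. By
Lemma~\ref{lem:ext}(a), \eqref{eq:ET} and \eqref{eq:smalldata}, there is an
extension whose energy above $Y$ tends to zero when first $\ep\to0$ and then
$Y\to\infty$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Let $\theta$ be a minimizer. By Lemma~\ref{lem:limsup}, $E(0)\le C$. We will show
that $\phi$ is close to $\Phi$, and deduce a lower bound for $T$ that matches
Lemma~\ref{lem:ext}(b).

\subsection{Estimates on horizontal lines}

\begin{lemma}\label{lem:slice}
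For all $y\ge0$ we have $\|\nabla u\|+\|\nabla\phi\|\le C$. Also $c\le L\le C$.
For almost every $y$, and every interval $I$ with $C\le|I|\le\ell$,
\begin{equation}\label{eq:uy}
\int_Iu_y^2\lesssim\int_I(e+p^4),\qquad\|\phi_y\|^2\lesssim d+\int_\T\phi_x^4 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $|J|\le C$. The function $\int(|\nabla\theta|-1)_+^3dx$ vanishes
at $y=\infty$ and its derivative is at most $3\int|W||D^2\theta|$ in size, so it
too is bounded. On the closed unit disc $j$ is positive, except for a
nondegenerate minimum at $(0,1)$. (For $q<0$ use $j=\frac23(1-q^3)-qW$.) Since $j$
is a cubic polynomial, for a large $C$ we have
$$
j+C(|\nabla\theta|-1)_+^3\ge c|\nabla u|^2 .
$$
This bounds $\|\nabla u\|$, and hence $\|\nabla\phi\|$. On $(0,L)\times\{0\}$ we
have $u_y=-1$ and $\int_0^Lp=\pi$. So $L+\pi^2/L\le C$.

If $q\ge0$ on $I$, then $|u_y|\le|1-q^2|\le|W|+p^2$ there. Otherwise
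$1\le\sup_Iu_y^2\le C/|I|+C\|q_x\|_{L^2(I)}$, so that
$\int_Ie\gtrsim1\gtrsim\int_Iu_y^2$. The second inequality in \eqref{eq:uy}
follows in the same way from $(q+s)\phi_y=-W-2\ep\phi_x-\phi_x^2$.
\end{proof}

The Euler--Lagrange equation is $\Delta^2\theta=-2\nabla\cdot(W\nabla\theta)$. On
unit discs $\nabla\theta$ is bounded in $H^1$, hence in every $L^k$ with
$k<\infty$. Interior elliptic estimates then bound $\nabla\theta$ and all its
derivatives on smaller discs. There the equation is linear in $D^2\theta$ with
smooth bounded coefficients, so it is also satisfied by $\theta$ minus any affine
function. Applying the interior estimates again and summing over discs gives
\begin{equation}\label{eq:reg}
|\nabla\theta|\le C,\qquad\|W\|^2+\|D^k\theta\|^2\le C_k\,d^*(y)\qquad(y\ge1,\ k\ge2),
\end{equation}
where $d^*(y)=E(y-1)-E(y+1)$.

\subsection{Decay of the residual}
In the next lemma it is essential that the exponent exceeds $1/2$.

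\begin{lemma}\label{lem:decay}
For $Y\ge0$ we have $E(Y)\lesssim e^{-c\ep^2Y}$ and
\begin{equation}\label{eq:decay}
\|r\|_{>Y}^2+\|\nabla q\|_{>Y}^2\lesssim(1+Y)^{-1/2-2\gamma}e^{-c\ep^2Y}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Y$ exceeds a large constant.

\emph{Step 1.} By minimality and \eqref{eq:ET}, $T(y)\le\mc T(\phi,\phi_y)$ at
each height $y\ge1$. Lemma~\ref{lem:ext}(a), \eqref{eq:uy} and \eqref{eq:reg} give
\begin{equation}\label{eq:Tcrude}
T(y)\lesssim d^*(y)+\|\phi_x\|_\infty^2\|\phi_x\|^2 .
\end{equation}
Expand $j$ about $(\ep,s)$. The linear terms drop out, because $j_q(\ep,s)=0$ and
$\int\phi_x=0$. Thus $|B-2J_\infty|\lesssim\|\nabla\phi\|^2+d$. By \eqref{eq:uy},
$\|\nabla\phi\|^2\lesssim\ep^{-2}d$. Now \eqref{eq:ET} gives
$E(y+1)\le E(y)\lesssim\ep^{-2}(E(y-1)-E(y+1))$, which proves the bound on $E$.

\emph{Step 2.} We follow the computation in \cite[Lemma 4.1]{GJO}.
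Differentiating $W$ gives
$$
sp_y+pp_x=-\tfrac12W_x-\phi_yq_x .
$$
Write $D_tf=f(\cdot+t)-f$ and $z=D_tp$. Then
$D_t(pp_x)=z\,p_x(\cdot+t)+pz_x$. Integrating by parts and using
$\int|z|zz_x=0$, we find $\int|z|D_t(pp_x)=\frac16\partial_t\int|z|^3$. Therefore
$$
\frac s2\,\partial_y\!\int|z|z+\frac16\,\partial_t\!\int|z|^3
=\frac12\int D_tW\,\partial_x|z|-\int|z|\,D_t(\phi_yq_x).
$$
By Lemma~\ref{lem:slice}, $\|\phi_x\|_\infty^2\lesssim d^{1/2}$ and
$\|\phi_y\|^2\lesssim\min(1,d+d^{1/2})\lesssim d^{1/2}$. So the right side is
$O(d)$. Integration in $y$ and $t$ gives $\iint_{y>1}|D_tp|^3\lesssim t$.

Let $v_t$ be the average of $\phi_x$ over $[x,x+t]$. Then
$\iint_{y>1}|\phi_x-v_t|^3\lesssim t$. Also $\|v_t\|\le C$ and
$|v_t|\lesssim t^{-1/2}$; for $t>\ell$ the latter uses $\int_\T\phi_x=0$. Taking
$t=Y^{2/3}$ gives
$$
\int_{Y/2}^Y\int_\T|\phi_x|^3\lesssim t+Yt^{-1/2}\lesssim Y^{2/3}.
$$
Choose $y\in(Y/2,Y)$ with $\int|\phi_x|^3\lesssim Y^{-1/3}$ and
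$d^*(y)\lesssim Y^{-1}$. At this height
$\|\phi_x\|_\infty^{5/2}\lesssim\int|\phi_x|^{3/2}|\phi_{xx}|\lesssim Y^{-2/3}$. By
\eqref{eq:Tcrude},
$$
T(Y)\le T(y)\lesssim Y^{-8/15}.
$$

\emph{Step 3.} By \eqref{eq:reg}, $r$ and $q_x$ are bounded in $H^k(\{y>1\})$ for
every $k$. Since $8/15>0.53$, interpolation gives
$$
\|r\|^2_{H^1(y>Y)}+\|q_x\|^2_{H^1(y>Y)}\lesssim Y^{-0.53}.
$$
In particular $\|q_x\|$ is small at large heights. So is $\|u_y\|_\infty$, by
Lemma~\ref{lem:slice}, and thus $q\ge3/4$ there. Multiply the identity
$$
2qq_y=r_y-q_{yy}+q_{xx}-2pq_x
$$
by $q_y$ and integrate over $y>Y$. For $Q(Y)=\|q_y\|_{>Y}^2$ this gives
$\frac32Q\le-\frac12Q'+\frac12Q+CY^{-0.53}$. Hence $Q\lesssim Y^{-0.53}$. The left
side of \eqref{eq:decay} is thus $O(Y^{-0.53})$, and it is also $O(E(Y))$. A
weighted geometric mean of these bounds gives \eqref{eq:decay}.
\end{proof}

\subsection{Comparison with the profile}

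\begin{lemma}\label{lem:bounded}
$|\phi|\le C$ on $\mc S^\ep$.
\end{lemma}

\begin{proof}
Put $V=e^{-\phi}$ and $\sigma=\Delta\theta+W=2q_y-r$. For each fixed $\ep$ the
function $V$ is bounded, by Lemma~\ref{lem:exist}, and
$$
\mc LV=\sigma V,\qquad\mc L=-\Delta+2\ep\partial_x+2s\partial_y .
$$
We treat $\sigma$ as a small potential, in the manner of Khas'minskii \cite{Kh}.
The operator $\mc L$ has on $\T\times\R$ the fundamental solution
$$
\Gamma=\frac1\ell\sum_{k\in2\ep\mathbb Z}\frac{e^{ikx+sy-\mu_k|y|}}{2\mu_k},\qquad
\mu_k^2=s^2+k^2+2i\ep k,\quad\operatorname{Re}\mu_k\ge\sqrt{s^2+k^2}.
$$
It is positive, being the periodization of
$\frac1{2\pi}e^{\ep x+sy}K_0(\sqrt{x^2+y^2})$. By Parseval's identity,
$\|\Gamma(\cdot,y)\|^2\lesssim\ep+(1+|y|)^{-1/2}$. With \eqref{eq:decay} this gives,
for $Y\ge1$,
$$
\Gamma*(|\sigma|1_{Y<y<2Y})\lesssim(\ep Y+Y^{1/2})^{1/2}\,Y^{-1/4-\gamma}e^{-c\ep^2Y}
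\lesssim Y^{-\gamma}.
$$
Summing dyadically, we find $Y_1$ independent of $\ep$ such that
$F=\Gamma*(|\sigma|1_{y>Y_1})\le\frac14$. The equation
$\omega=1+\Gamma*(\sigma\omega1_{y>Y_1})$ then has a solution with
$\frac23\le\omega\le\frac43$.

Suppose that $Z$ is bounded, $\mc LZ=\sigma Z$ for $y>Y_1$, and $Z\le0$ at
$y=Y_1$. Let $M=\sup Z_+$. For $t>0$ the function $Z-MF-te^{2sy}$ is a
subsolution for $\mc L$ on $\{Z>0\}$. It is negative on the boundary of this set
and for large $y$, hence throughout the set. So $M\le M/4$, that is, $Z\le0$.

Finally, $\phi(\cdot,0)$ is uniformly bounded by Lemma~\ref{lem:slice}, and
$\nabla\phi$ is bounded in $L^4$ on unit squares. Thus $|\phi|\le C$ for
$y\le Y_1$. Taking $Z=V-C\omega$ and $Z=c\omega-V$ extends the bound to $y>Y_1$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $\psi=\phi-\Phi$. Then $\|\phi_y\|_{>0}\le C$, and for $y\ge1$
\begin{equation}\label{eq:psi}
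\|\psi\|\lesssim y^{1/4-\gamma},\qquad\|\psi\|_\infty\lesssim y^{-\gamma}+\ep^{2\gamma}.
\end{equation}
Every interval $[Y_0,2Y_0]\subset[1,\ell^2]$ contains a height $Y$ at which
$N_Y(\psi,\psi_y)\lesssim\rho$. Finally,
\begin{equation}\label{eq:Tlow}
T(Y)\ge\tau(\ell,Y)-CY^{-3/2-\gamma}\qquad\text{for all }Y\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bounded} gives $\int\phi_x^4\lesssim d$. So
$\|\phi_y\|_{>Y}^2\lesssim E(Y)$ by \eqref{eq:uy}. Ladyzhenskaya's inequality, on
squares of side $\ell$, gives
$$
\|\phi_y^2\|_{>Y}^2\lesssim\|\phi_y\|_{>Y}^2\big(\|\nabla q\|_{>Y}^2+\ep^2\|\phi_y\|_{>Y}^2\big).
$$
By \eqref{eq:HC} and Lemmas \ref{lem:decay} and \ref{lem:bounded}, the function
$w=e^{-\phi}-V_0$ therefore satisfies
$$
\|\mc Pw\|_{>Y}^2\lesssim(1+Y)^{-1/2-2\gamma}e^{-c\ep^2Y}\qquad(Y\ge0).
$$
Its data at $y=0$ are bounded and supported in $[0,L]$. Duhamel's formula,
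summed over dyadic intervals, gives
$\|w\|\lesssim\min(y,\ep^{-2})^{1/4-\gamma}$ for $y\ge1$. Now multiply $w$ by a
cutoff in $y$, and test the resulting equation with the second $x$-derivative of
the product. This gives
$$
\sup_{[Y_0,2Y_0]}\|w_x\|^2+\int_{Y_0}^{2Y_0}\!\big(\|w_{xx}\|^2+\|w_y\|^2\big)
\lesssim\int_{Y_0/2}^{2Y_0}\!\big(Y_0^{-2}\|w\|^2+\|\mc Pw\|^2\big)
\lesssim Y_0^{-1/2-2\gamma}
$$
for all $Y_0\ge1$. Since $\psi=-\log(1+w/V_0)$ is bounded, $|\psi|$ and $|w|$ are
comparable, and \eqref{eq:psi} follows.

Choose $Y\in[Y_0,2Y_0]$ with $\|w_{xx}\|+\|w_y\|\lesssim Y^{-3/4-\gamma}$. By the
chain rule and \eqref{eq:Phi}, the same bound holds for $\|\psi_{xx}\|+\|\psi_y\|$.
These two functions are bounded in every $H^k(\T)$, by \eqref{eq:reg} and
\eqref{eq:Phi}. Interpolation gives $N_Y(\psi,\psi_y)\lesssim\rho$.

For the last claim, integration by parts gives
$$
T(Y)\ge\tau+8\iint_{y>Y}\Phi_{xy}\psi_{xy}
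=\tau+8\int_{y=Y}\Phi_{xxy}\psi+8\iint_{y>Y}\Phi_{xxyy}\psi .
$$
Both integrals on the right are $O(Y^{-3/2-\gamma})$, by \eqref{eq:Phi} and
\eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Part (ii) is \eqref{eq:psi}, together with the fact that $V_0$ tends to its mean
$(1-e^{-\pi})/\pi$ as $y\to\infty$.

For (i), pass to a subsequence along which $L^\ep\to L\in[c,C]$ and $\theta^\ep$
converges weakly in $H^2$ on bounded sets. By Lemmas \ref{lem:bounded} and
\ref{lem:close}, the limit lies in $\mc A$. Lower semicontinuity and
Lemma~\ref{lem:limsup} give
$$
E_*\le\iint_{\R^2_+}e\le\liminf m(\ep)\le\limsup m(\ep)\le E_* .
$$
So the limit is a minimizer, and $m(\ep)\to E_*$. No element of $\mc A$ is affine,
so $E_*>0$. The fields $(D^2\theta^\ep,W^\ep)1_{|x|<\ell/2}$ converge weakly in
$L^2(\R^2_+)$ and their norms converge to the norm of the limit. Hence they
converge strongly.
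\end{proof}

\section{Changing the period}\label{sec:period}

To obtain the expansion, we transplant the core of a minimizer into a strip of
a different width. Define
$$
R(\ell)=m(\ep)+\tfrac43\ell(1-s^3)-\kappa_0\ell^{-3}.
$$

\begin{lemma}\label{lem:transfer}
If $\ell$ is large and $\ell/2\le\ell'\le2\ell$, then
$R(\ell')\le R(\ell)+C\ell^{-3-\eta}$.
\end{lemma}

\begin{proof}
Let $\theta$ be a minimizer for $\ell$. Take the height $Y$ given by
Lemma~\ref{lem:close} with $Y_0=\ell^{2-1/200}$. At this height the errors in
\eqref{eq:tail} and \eqref{eq:tau} are smaller than any power of $1/\ell$. We have
\begin{equation}\label{eq:upsi}
u-U^\ell=\psi+(s-1+\tfrac12\ep^2)y ,
\end{equation}
and the last term contributes $O(\ep^{7/2})=O(\rho)$ to $N_Y$. Hence, with norms
taken over $|x|\le\ell/2$,
\begin{equation}\label{eq:nearU}
N_Y(u-U^\infty,\,u_y-U^\infty_y)\lesssim\rho .
\end{equation}

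\emph{Step 1: the cost of a cutoff.} For an interval $I$ put
$$
\mu(I)=\iint_{I\times(0,Y)}e+2\int_Ip(x,Y)^2dx .
$$
Let $\lambda=K\sqrt Y$, with $K$ a large constant. Suppose that $I\subset(L,\ell)$
has length $\lambda$. On $I\times(0,Y)$ the function $z=u-\pi$ is bounded, by
Lemma~\ref{lem:bounded}, and it vanishes at $y=0$. With integrals over this
rectangle, the Poincar\'e and Gagliardo--Nirenberg inequalities give
\begin{gather*}
\lambda^{-4}\iint z^2+\lambda^{-2}\int_Iz(x,Y)^2\le2K^{-2}\iint u_y^2,\\
\iint(p^4+\lambda^{-2}p^2)\lesssim\iint(p_x^2+\lambda^{-4}z^2).
\end{gather*}
By \eqref{eq:uy}, $\iint u_y^2\le C\iint e+CK^{-2}\iint u_y^2$. Fix $K$ so that the
last term can be absorbed. Then all the quantities just displayed are $O(\mu(I))$.
So is $\iint u_y^4$, since $u_y^4\lesssim W^2+u_y^2$. Consequently, if
$\zeta(x)$ is a cutoff with $|\zeta^{(k)}|\lesssim\lambda^{-k}$, replacing $u$ by
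$\pi+\zeta z$ multiplies $\mu(I)$ by at most a constant $C_1>1$.

\emph{Step 2: choosing where to cut.} Let $n=\lfloor\ell/(20\lambda)\rfloor$, which
grows like a power of $\ell$. For $n\le k\le2n+1$ put
$X_k=(k\lambda,\ell-k\lambda)$. For $k\le2n$, take $\zeta=1$ outside $X_k$ and
$\zeta=0$ on $X_{k+1}$, and set $\hat u=\pi+\zeta(u-\pi)$ on
$[0,\ell]\times[0,Y]$. By Step 1, this increases the total value of $\mu$ by at
most
$$
C_1\big(\mu(X_k)-\mu(X_{k+1})\big)-\mu(X_k).
$$
If this is nonpositive for some $k\in[n,2n]$, we use that $k$. Otherwise
$\mu(X_{k+1})\le(1-1/C_1)\mu(X_k)$ for all these $k$, and we use $k=2n$. Since
$\mu(X_n)\le C$, the increase is $O(e^{-cn})$ in either case.

Extend $\hat u$ by $\hat u(x+\ell,y)=\hat u(x,y)+\pi$, and $\zeta$ periodically.
For $|x|\le\ell/2$,
$$
\hat u-U^\infty=\zeta(u-U^\infty)+(1-\zeta)(\pi1_{x>0}-U^\infty).
$$
As $\lambda\ge\sqrt Y$, \eqref{eq:tail} shows that $\hat u$ also satisfies
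\eqref{eq:nearU}. In particular, on $X_n\times\{Y\}$ the functions $u_y$, $p_x$
and $p^2$ are $O(\rho)$ in $L^2$, and $u_y$ is bounded, both before and after the
cutoff. The terms of $B(Y)$ other than $2\int p^2$ therefore change by
$O(\rho^2)$. We conclude that the cutoff increases
\begin{equation}\label{eq:lowerpart}
\iint_{y<Y}e+B(Y)
\end{equation}
by at most $C\rho^2$. Before the cutoff, this quantity equals
$m(\ep)+2J_\infty-T(Y)$, by \eqref{eq:ET}.

\emph{Step 3: the new test function.} We have $\hat u=\pi1_{x>0}$ for
$\ell/8\le|x|\le\ell/2$, and such constant pieces contribute nothing to
\eqref{eq:lowerpart}. Lengthen or shorten them to obtain the period $\ell'$. By
\eqref{eq:nearU} for $\hat u$, and by \eqref{eq:tail} and \eqref{eq:upsi} for
$\ell'$, the new Cauchy data satisfy the hypothesis of Lemma~\ref{lem:ext}(b).
Extend them, and apply \eqref{eq:ET} with period $\ell'$. With primes marking
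quantities for $\ell'$, we get
$$
m(\ep')+2J'_\infty\le m(\ep)+2J_\infty-T(Y)+\tau(\ell',Y)+CY^{-3/4}\rho .
$$
By \eqref{eq:Tlow} and \eqref{eq:tau}, this gives
$R(\ell')\le R(\ell)+CY^{-3/2-\gamma/2}$. Finally,
$(2-\frac1{200})(\frac32+\frac\gamma2)>3+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We showed in section~\ref{sec:lower} that $E_*$ is positive and attained, and
that $m(\ep)\to E_*$. Hence $R(\ell)\to E_*$. Lemma~\ref{lem:transfer}, used in
both directions, gives $|R(2\ell)-R(\ell)|\lesssim\ell^{-3-\eta}$. Summing over the
periods $2^k\ell$ gives $R(\ell)=E_*+O(\ell^{-3-\eta})$. It remains to insert
$\ell=\pi/\ep$ and
$\frac43\ell(1-s^3)=2\pi\ep-\frac\pi2\ep^3+O(\ep^5)$.
\end{proof}

\section{The transition}\label{sec:trans}

We return to the whole range $0<\ep<1$. The next lemma shows that a zipper which
does at least as well as the knee must bend in the $x$ direction by a definite
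amount, however small $a$ is.

\begin{lemma}\label{lem:gap}
Let $\theta$ satisfy \eqref{eq:bc} and $\mc F^\ep[\theta]\le\mk(\ep)$. If $a=0$,
then $\theta$ is the knee. If $a>0$, then
$$
\iint\theta_{xy}^2\le\frac23a\ell,\qquad\iint\theta_{xx}^2\ge\frac{9\ep^5}{2\pi}.
$$
\end{lemma}

\begin{proof}
Since $j(0,q)$ is negative for $q<-2$, we truncate the calibration. Let
$\hat q=\max(q,-1)$ and $\hat J=\int j(p,\hat q)\,dx$. Set $\hat W=W$ where
$q\ge-1$, and $\hat W=2+2q-p^2$ where $q<-1$. Then $\partial\hat W/\partial q=-2\hat q$,
and the computation leading to \eqref{eq:J} gives
$\hat J'=-\int(W\hat q_y-\hat Wp_x)$. Almost everywhere,
$$
e-2(p_x\hat q_y-p_y\hat q_x)-2(W\hat q_y-\hat Wp_x)\ge2q_x^2 .
$$
Where $q>-1$ this follows from \eqref{eq:point}. Elsewhere the left side is
$e+2\hat Wp_x$, and $W\le\hat W\le0$. At $y=0$ we have $j(p,\hat q)=\frac23$ on
$(0,L)$ and $j(p,\hat q)\ge0$ on $(L,\ell)$. Integrating and using
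Lemma~\ref{lem:null}, we obtain
$$
\mc F^\ep[\theta]\ge2\iint q_x^2+\tfrac43L-2J_\infty
=\mk(\ep)+2\iint q_x^2-\tfrac43a\ell .
$$
This proves the bound on $\theta_{xy}$.

If $a=0$, then $\theta_{xy}=0$. So $p=\ep$, and $q=q(y)$ with $q(0)=0$. In this
case $\mc F^\ep=\mk+\ell\int(q'-s^2+q^2)^2dy$, which forces $q=s\tanh(sy)$.

If $a>0$, we can choose $x_0\in(L,\ell)$ such that $v=\phi_x(x_0,\cdot)$ lies in
$H^1(0,\infty)$, $v(0)=-\ep$ and $\int v'^2\le\frac23$. From
$v(0)^4\le4\int v^2\int v'^2$ we get $\int v^2\ge\frac38\ep^4$. A function of mean
zero on $\T$ satisfies $\|f\|_\infty^2\le\frac\ell{12}\|f'\|^2$, by the
Cauchy--Schwarz inequality for its Fourier series. Hence
$\iint\theta_{xx}^2\ge\frac{12}\ell\int v^2\ge9\ep^5/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
(i) If some minimizer is not the knee, Lemma~\ref{lem:gap} gives
$9\ep^5/(2\pi)\le\mk(\ep)$, that is, $27\ep^6\le8\pi^2s^3$. For $\ep\ge\sqrt3/2$
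the left side is at least $729/64$ and the right side is at most $\pi^2$. This
is impossible.

(ii) Suppose that there are minimizers $\theta_n$ for $\ep_n$ with $0<a_n\to0$.
By (i), $\ep_n<\sqrt3/2$. By Lemma~\ref{lem:slice}, $a^\ep\to1$ as $\ep\to0$. So we
may assume that $\ep_n\to\ep\in(0,1)$. Let $\theta$ be the limit given by
Lemma~\ref{lem:exist}; it has $a=0$. By Lemma~\ref{lem:gap}, its energy is at
least $\mk(\ep)$, and $\theta_{xy}=0$. Then $\theta_{xx}$ is independent of $y$ and
square integrable, so it vanishes. Lower semicontinuity and Lemma~\ref{lem:gap}
now give
$$
\mk(\ep)\le\iint(e-\theta_{xx}^2)
\le\liminf_n\Big(m(\ep_n)-\iint(\theta_n)_{xx}^2\Big)\le\mk(\ep)-\frac{9\ep^5}{2\pi},
$$
a contradiction.

(iii) The set $\mc K$ is closed because $m$ is continuous. It contains
$[\sqrt3/2,1)$. It contains no small $\ep$, since $m$ stays bounded while
$\mk\to\infty$. So it has a least element $\ep_*>0$. Let $\ep$ be a boundary point
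of $\mc K$, and take $\ep_n\to\ep$ outside $\mc K$. The minimizers for $\ep_n$ have
$a\ge a_0$. By Lemma~\ref{lem:exist} they yield a minimizer for $\ep$ with
$a\ge a_0$. The knee is a minimizer as well, since $\ep\in\mc K$. In particular
$\ep_*<\sqrt3/2$, by (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} P. Aviles, Y. Giga, A mathematical problem related to the physical
theory of liquid crystal configurations, Proc. Centre Math. Anal. Austral. Nat.
Univ. \textbf{12} (1987) 1--16.

\bibitem{BM} E.A. Brener, V.I. Marchenko, Nonlinear theory of dislocations in
smectic crystals: an exact solution, Phys. Rev. E \textbf{59} (1999) R4752.

\bibitem{CN} M.C. Cross, A.C. Newell, Convection patterns in large aspect ratio
systems, Physica D \textbf{10} (1984) 299--328.

\bibitem{EINP} N.M. Ercolani, R. Indik, A.C. Newell, T. Passot, The geometry of
the phase diffusion equation, J. Nonlinear Sci. \textbf{10} (2000) 223--274.

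\bibitem{EINP2} N.M. Ercolani, R. Indik, A.C. Newell, T. Passot, Global
description of patterns far from onset: a case study, Physica D \textbf{184}
(2003) 127--140.

\bibitem{EKL} N.M. Ercolani, N. Kamburov, J. Lega, The phase structure of grain
boundaries, Phil. Trans. R. Soc. A \textbf{376} (2018) 20170193.

\bibitem{EV} N.M. Ercolani, S.C. Venkataramani, A variational theory for point
defects in patterns, arXiv:0706.2917.

\bibitem{GJO} M. Goldman, M. Josien, F. Otto, New bounds for the inhomogenous
Burgers and the Kuramoto--Sivashinsky equations, arXiv:1503.06059.

\bibitem{IM} R. Ignat, A. Monteil, A DeGiorgi type conjecture for minimal
solutions to a nonlinear Stokes equation, arXiv:1804.07502.

\bibitem{JK} W. Jin, R.V. Kohn, Singular perturbation and the energy of folds,
J. Nonlinear Sci. \textbf{10} (2000) 355--390.

\bibitem{Kh} R.Z. Khas'minskii, On positive solutions of the equation
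$\mathfrak Au+Vu=0$, Theory Probab. Appl. \textbf{4} (1959) 309--318.

\bibitem{LS} D.J.B. Lloyd, A. Scheel, Continuation and bifurcation of grain
boundaries in the Swift--Hohenberg equation, arXiv:1604.08766.

\bibitem{NY} M. Novack, X. Yan, A smectic liquid crystal model in the periodic
setting, arXiv:2205.01872.

\bibitem{SK} C.D. Santangelo, R.D. Kamien, Bogomol'nyi, Prasad, and Sommerfield
configurations in smectics, Phys. Rev. Lett. \textbf{91} (2003) 045506.

\end{thebibliography}

\end{document}
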